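\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spin}{\mathit{Spin}}

\title{Surfaces in 4-manifolds up to stable isotopy: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify embedded surfaces in closed oriented smooth 4-manifolds up to isotopy after external stabilization by copies of $S^2\times S^2$. No dual sphere is assumed, and the fundamental groups of the manifold and of the surface complement are arbitrary. Three invariants form a complete set: the peripheral type of the complement, the homotopy class of a map from the 4-manifold to a second Postnikov stage, and a class in a quotient of a relative 5-dimensional bordism group. Every value of the last invariant is realized after stabilization. When the universal cover of the complement is not spin, this invariant comes from integral homology.
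\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented smooth 4-manifold, and write $X_n=X\#n(S^2\times S^2)$. Two embedded surfaces in $X$ are \emph{stably isotopic} if they become smoothly isotopic in some $X_n$, where the connected sums are formed away from both. Lin and Wu \cite{LW} ask what obstructs an isotopy between homotopic surfaces, and they look for an obstruction that survives these external stabilizations. The complete form of the stable problem is the following.

\begin{Question}\label{q}
Which invariants decide whether two embedded surfaces in $X$ are stably isotopic?
\end{Question}

Answers are known for special complements. By work of Boyer \cite{Boyer} and Galvin \cite{Galvin}, homologous oriented surfaces of equal genus with simply connected complements are stably isotopic. One stabilization suffices if they are not characteristic \cite{AKMRS}. Sunukjian \cite{Su} treats many surfaces with cyclic knot group in simply connected manifolds, and Galvin--Orson--Powell \cite{GOP} compare stable isotopy with topological isotopy. In the presence of a dual sphere there are the light bulb theorems \cite{Gabai,ST,LWXZ} and the results on concordance in \cite{FQ,Stong,KM,Niu}.

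For a general complement, Kreck's modified surgery \cite{Kreck} classifies the exteriors up to stable diffeomorphism. It has been applied to surfaces since \cite{FKV}; see \cite{GK} for a recent example. This gives a diffeomorphism of $X_n$ taking one surface to the other. For simply connected $X$ one can then study that diffeomorphism by Quinn's stable isotopy theorem \cite{Quinn}. For other fundamental groups the action on homology no longer controls it, and a different method is needed.

We answer Question \ref{q} in general. It is convenient to replace a surface by its tubular neighborhood. So let $N$ be a nonempty compact oriented 4-manifold built from handles of index at most $2$, and consider orientation-preserving embeddings $j:N\to X$. Two embeddings of a closed surface are stably isotopic exactly when they extend to stably isotopic embeddings of one disk bundle $N$. The surface may be disconnected or non-orientable. Write
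\[
E=X\setminus \operatorname{int}j(N),\qquad \Gamma=\pi_1(E),\qquad \pi=\pi_1(X).
\]
Here are the three invariants. Section \ref{sec:obs} gives the details.

\begin{itemize}
\item The \emph{peripheral type} of $j$ is the normal 1-type $K\to BSO$ of $E$, together with the map $\partial N\to K$. It records $\Gamma$, the peripheral map $\partial N\to B\Gamma$ and the $w_2$-type of $E$. If the universal cover $\widetilde E$ is spin, it also records a twisted spin structure on $\partial N$. A \emph{marking} of $j$ is an identification of its peripheral type with a fixed model.
\item Let $L\to BSO$ be the normal 2-type of $K\cup_{\partial N}N$. A marking gives a map $q_j:X=E\cup N\to L$ over $BSO$. The second invariant is its homotopy class.
\item Suppose that $j_0,j_1$ are marked and $q_{j_0}\simeq q_{j_1}$. Attach $N\times I$ to $X\times I$ along $j_0(N)\times 0$ and $j_1(N)\times 1$. The result maps to $L$, and its boundary maps to $K$. This defines
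\[
\omega(j_0,j_1)\in \cO(q_{j_0}):=\Omega_5(L,K)\big/\{\text{classes of self-homotopies of }q_{j_0}\}.
\]
\end{itemize}

Let $B$ be the second Postnikov stage of $B\Gamma\cup_{\partial N}N$. It has $\pi_1(B)\cong\pi$ and $\pi_2(B)\cong\operatorname{coker}(\pi_2E\to\pi_2X)$. A \emph{$\pi_1$-concordance} from $j_0$ to $j_1$ is a concordance $N\times I\to X\times I$ whose exterior $W$ has the property that both inclusions $E_0,E_1\to W$ induce isomorphisms on $\pi_1$.

\begin{Theorem}[Main theorem]\label{main}
Let $X$ and $N$ be as above.
\begin{enumerate}
\item For embeddings $j_0,j_1:N\to X$, the following are equivalent:
\begin{enumerate}
\item $j_0$ and $j_1$ are stably isotopic;
\item there is a $\pi_1$-concordance from $j_0$ to $j_1$;
\item $j_0$ and $j_1$ have markings by the same peripheral type such that $q_{j_0}\simeq q_{j_1}$ and $\omega(j_0,j_1)=0$.
\end{enumerate}
In (c), the marking of $j_0$ may be prescribed.
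\item Let $j_0$ be marked and let $x\in\cO(q_{j_0})$. Then for some $n$ there is a marked embedding $j_1:N\to X_n$ with $q_{j_1}\simeq q_{j_0}$ and $\omega(j_0,j_1)=x$.
\item If $\widetilde E$ is not spin, then $\Omega_5(L,K)\cong H_5(B,B\Gamma;\Z)$. If $\widetilde E$ is spin, then $\Omega_5(L,K)$ has a filtration whose successive quotients are subquotients of
\[
H_5(B,B\Gamma;\Z),\qquad H_4(B,B\Gamma;\Z/2),\qquad H_3(B,B\Gamma;\Z/2).
\]
\end{enumerate}
\end{Theorem}

The class $\omega$ is additive, and stabilization changes neither $\omega$ nor $\cO$. So once the first two invariants are fixed, the stable isotopy classes of embeddings in the manifolds $X_n$ correspond to the elements of the abelian group $\cO$, modulo change of marking.

We give three applications. The first says that stable isotopy is a matter of homotopy theory when $\widetilde E$ is not spin. This hypothesis always holds after one blow-up.

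\begin{Corollary}\label{cor:htpy}
Suppose that $\widetilde E_0$ and $\widetilde E_1$ are not spin. Suppose that a map $f:X\to X$ is homotopic to the identity, satisfies $f\circ j_0=j_1$, and restricts to a map $E_0\to E_1$ that is an isomorphism on $\pi_1$. Then $j_0$ and $j_1$ are stably isotopic.
\end{Corollary}

In particular, a diffeomorphism homotopic to the identity preserves the stable isotopy class of every such embedding. For connected oriented surfaces, an \emph{isomorphism of peripheral systems} consists of an isomorphism of oriented normal bundles, covering an orientation-preserving diffeomorphism, and an isomorphism $\Gamma_0\cong\Gamma_1$. These must commute, up to conjugation, with the homomorphisms $\pi_1(\partial N_i)\to\Gamma_i\to\pi$.

\begin{Corollary}\label{cor:rigid}
Let $F_0,F_1\subset X$ be connected oriented surfaces with isomorphic peripheral systems. Suppose that $\widetilde E_0$ and $\widetilde E_1$ are not spin and that $H_4(\Gamma)=0$. Then $F_0$ and $F_1$ are stably isotopic in each of the following cases:
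\begin{enumerate}
\item $X$ is simply connected, $H_2(\Gamma)=0$, and $F_0,F_1$ are homologous;
\item $\pi_2(E_0)\to\pi_2(X)$ is onto and $H_5(\pi)=0$.
\end{enumerate}
\end{Corollary}

Case (2) applies to the fiber of a surface bundle with aspherical fiber and base, after one blow-up. In the opposite direction, $\cO$ can be large. Let $\Sigma_0\subset T^4\#(S^2\times S^2)$ be the connected sum of $\{*\}\times T^2$ and $\{*\}\times S^2$, as in \cite{LW}.

\begin{Corollary}\label{cor:tori}
The manifolds $T^4\#n(S^2\times S^2)$, $n\geq1$, contain infinitely many stable isotopy classes of tori that are homotopic to $\Sigma_0$ and whose exteriors are stably diffeomorphic, relative to the boundary, to that of $\Sigma_0$.
\end{Corollary}

\begin{remark}
Corollary \ref{cor:tori} is modelled on \cite[Theorem 1.3]{LW}, which asserts such a statement for an explicit family with $n=1$ and a common dual. We neither use nor recover that theorem, and we have a reservation about it. The immersed torus to which the Norman trick is applied there appears to be an embedded torus with one local kink. If so, sliding the kink along the tubing arc shrinks the arc, and the tori of that family are all isotopic.
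\end{remark}

\begin{remark}
Theorem \ref{main} gives no bound on the number of stabilizations. As in Kreck's theorem, the effect of changing the marking has to be worked out in each example.
\end{remark}

The proof avoids diffeomorphism groups by passing through condition (b). If $\omega$ vanishes, we obtain a cobordism from $X$ to itself that contains $N\times I$. It can be turned into $X\times I$ by surgery on 2-spheres, and $L$ is chosen so that these spheres can be moved off $N\times I$. This produces a $\pi_1$-concordance. Surgery in the exterior of a concordance is an idea of Cappell and Shaneson \cite{CS}. We then simplify the critical points of the concordance, in the manner of Rourke \cite{Rourke} and Perron \cite{Perron}, until it is described by two dual systems of compressing disks on one surface. Norman's trick \cite{Norman} makes these systems disjoint after stabilization. The condition on $\pi_1$ ensures that this does not change the stable isotopy classes of the two ends.

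Section \ref{sec:prelim} collects background, and Section \ref{sec:obs} constructs $\omega$. Section \ref{sec:conc} turns $\pi_1$-concordances into stable isotopies. We prove Theorem \ref{main} in Section \ref{sec:proof} and the corollaries in Section \ref{sec:cor}.

\section{Preliminary}\label{sec:prelim}

Manifolds, embeddings and isotopies are smooth. A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and onto on $\pi_k$. Unions along maps are homotopy pushouts.

Read upside down, the handles of $N$ have index at least $2$. Hence $E$ is connected and $(X,E)$ is 1-connected. Since $N$ is a thickening of a 2-complex, an embedding of $N$ can be pushed off finitely many disjoint balls. So can an isotopy between two embeddings that miss these balls. Thus stabilization is well defined on isotopy classes, and the position of the connected sums does not matter.

Let $T_n$ be the cobordism from $X$ to $X_n$ obtained by attaching $n$ trivial, untwisted 2-handles inside these balls. It contains $j(N)\times I$. We have $T_n\simeq X\vee\bigvee_nS^2$, and $T_n$ is obtained from $X_n$ by attaching 3-handles.

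We quote two standard results. The first is a case of homotopy excision \cite[Theorem 4.23]{Hatcher}.

\begin{Lemma}\label{lem:exc}
Let $\partial N\to P\to P'$ be maps, where $P\to P'$ is a 2-connected map of connected spaces. Then $P\cup N\to P'\cup N$ is 2-connected, and $\pi_2(P\cup N,P)\to\pi_2(P'\cup N,P')$ is an isomorphism.
\end{Lemma}

\begin{Lemma}[Handle trading, \cite{Wall}]\label{lem:wall}
Let $V$ be a compact connected cobordism, relative to the boundary, between connected manifolds $V_-$ and $V_+$. Suppose that both inclusions are isomorphisms on $\pi_1$.
\begin{enumerate}
\item If $\dim V=5$, then $V$ is built from $V_-$ by attaching 2-handles and 3-handles.
\item If $\dim V=6$ and $(V,V_-)$ is 2-connected, then $V$ is built from $V_-$ by attaching 3-handles and 4-handles.
\end{enumerate}
\end{Lemma}

\subsection{Compressing disks}
Let $M$ be a compact connected oriented 4-manifold. Let $S\subset M$ be a neatly embedded oriented surface, possibly disconnected, with exterior $E_S$. Isotopies fix $\partial M$.

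A \emph{compressing disk} for $S$ is an embedded disk $d$, with $d\cap S=\partial d$, that thickens to a copy of $d\times[-1,1]$ meeting $S$ in $\partial d\times[-1,1]$. We also regard $d$ as a neat disk in $E_S$. A \emph{system} $a=(a_1,\dots,a_k)$ is a family of disjoint compressing disks, and $S/a$ is the surface obtained by compressing along all of them. Conversely, $S$ is obtained from $S/a$ by attaching 1-handles with cocores $a_i$.

Removing a neighborhood of $a$ from $E_S$ leaves the exterior of the union of $S/a$ with the cores of these handles. Therefore $\pi_1(E_S\setminus a)\cong\pi_1(E_{S/a})$.

\begin{Definition}
A system $a$ is \emph{admissible} if $\pi_1(E_S\setminus a)\to\pi_1(E_S)$ is an isomorphism. Two systems $a,b$ of the same size are \emph{dual} if $\partial a_i$ and $\partial b_l$ meet transversely on $S$ in $\delta_{il}$ points, at which the two disks leave $S$ in different normal directions. A dual pair is \emph{clean} if its disks have no other intersections.
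\end{Definition}

\begin{Lemma}\label{lem:clean}
If $(a,b)$ is a clean dual pair, then $S/a$ is isotopic to $S/b$.
\end{Lemma}

\begin{proof}
Let $P_i\subset S$ be a punctured torus neighborhood of $\partial a_i\cup\partial b_i$. Rotate $b_i$ near the crossing point, without passing through $a_i$, until the two disks leave $S$ in opposite directions. There is then a normal vector field on $P_i$ that points into $b_i$ and away from $a_i$. Use it to thicken $P_i$, and add the thickened disks. The result is an embedded 3-ball, bounded by $P_i/a_i$, $P_i/b_i$ and an annulus. These balls are disjoint, and they guide the isotopy.
\end{proof}

The next lemma is a case of Boyle's classification of 1-handles \cite{Boyle}.

\begin{Lemma}\label{lem:std}
Let the oriented surface $S$ be obtained from $F$ by attaching 1-handles with cocores $a$. Suppose that each core, as an arc in $E_F$, is homotopic relative to its ends into $\partial\nu F$. Then there is a system $b$ such that $(a,b)$ is a clean dual pair.
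\end{Lemma}

\begin{proof}
For each core, slide one foot along the corresponding path in $F$. The core becomes homotopic to a short standard arc. Homotopy implies isotopy for families of arcs in a 4-manifold. The handle around a given core is determined by its normal direction, which is a path in $S^2$ whose ends are prescribed by the orientation. So the handle is unique up to isotopy. Thus an ambient isotopy preserving $F$ takes the handles to standard unknotted handles in disjoint charts. These have clean dual disks, which we pull back.
\end{proof}

\section{Construction of the obstruction}\label{sec:obs}

For a fibration $K\to BSO$, a \emph{$K$-structure} on a manifold is a lift of its stable normal Gauss map. We write $\Omega_*(K)$ for the bordism groups, and $\Omega_*(L,K)$ for the relative groups of a map $K\to L$ over $BSO$. See \cite{Kreck}.

\begin{Definition}
A \emph{peripheral type} is a fibration $K\to BSO$, whose fiber is connected and has $\pi_i=0$ for $i\geq2$, together with a $K$-structure $\kappa$ on $\partial N$. A \emph{marking} of an embedding $j$ is a $K$-structure on $E$ that extends $\kappa$ and for which $E\to K$ is 2-connected.
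\end{Definition}

By Moore--Postnikov factorization, every embedding has a marking, and its peripheral type is unique up to equivalence. Note that $\pi_2(K)\to\pi_2(BSO)$ is injective. Hence a sphere with trivial normal bundle in a $K$-manifold is null-homotopic in $K$.

Given a peripheral type, take the Moore--Postnikov factorization
\[
K\cup_\kappa N\longrightarrow L\longrightarrow BSO
\]
in which the first map is 3-connected and the fiber $\Phi$ of the second has $\pi_i=0$ for $i\geq 3$. Since $\pi_3(BSO)=0$, the map $\pi_2(\Phi)\to\pi_2(L)$ is injective. A marking of $j$ and the tautological structure on $N$ combine to an $L$-structure $q_j$ on $X$. By Lemma \ref{lem:exc}, $q_j:X\to L$ is 2-connected. Homotopies between such maps are always homotopies of $L$-structures.

\subsection{The class of a bordism}
For the moment, allow any closed 4-manifold that contains $N$ and whose exterior has a $K$-structure extending $\kappa$. Such a manifold has an induced $L$-structure. Let $U$ be an $L$-bordism between two of them, with exteriors $E_0$ and $E_1$. Attach $N\times I$ along the two copies of $N$ to get
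\[
\widehat U=U\cup-(N\times I).
\]
The structure on $N\times I$ is pulled back from $N$. We use the usual convention for reversing a bordism, so that $(N\times I)\cup-(N\times I)=N\times\partial D^2$. The boundary of $\widehat U$ is $-E_0\cup(\partial N\times I)\cup E_1$, which has a $K$-structure. Put
\[
\omega(U)=[\widehat U]\in\Omega_5(L,K).
\]

\begin{Lemma}\label{lem:props}
\begin{enumerate}
\item $\omega(U)$ depends only on the $L$-bordism class of $U$ relative to the boundary.
\item $\omega$ is additive under composition of bordisms.
\item Suppose that $U=W\cup(N\times I)$, where the structure on $N\times I$ is pulled back from $N$, and the structure on $W$ comes from a $K$-structure extending those on its boundary. Then $\omega(U)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is clear. A class in $\Omega_5(L,K)$ is unchanged if we glue together two matching pieces of the boundary. It is also unchanged if we discard a codimension zero piece whose structure comes from $K$.

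For (3), discard $W$. What remains is $N\times\partial D^2$, and $N\times D^2$ is a relative null-bordism of it.

For (2), glue $\widehat U_1$ to $\widehat U_2$ along their common exterior. Up to a piece $\partial N\times D^2$, the result differs from $\widehat{U_1\cup U_2}$ by replacing $N\times S^0\times D^1$ with $N\times D^1\times S^0$. The trace $N\times D^1\times D^1$ of this replacement is a relative bordism, because $\partial N\times D^1\times D^1$ maps to $K$.
\end{proof}

Now let $j_0,j_1:N\to X$ be marked by the same peripheral type. A homotopy $h$ from $q_{j_0}$ to $q_{j_1}$ is an $L$-structure on $X\times I$, so it has a class $\omega(h)$. By Lemma \ref{lem:props}, the classes of self-homotopies of $q_{j_0}$ form a subgroup. They are represented by closed manifolds $X\times S^1$, and the subgroup depends only on the homotopy class of $q_{j_0}$.

\begin{Definition}
Let $\cO(q_{j_0})$ be the quotient of $\Omega_5(L,K)$ by this subgroup, and let $\omega(j_0,j_1)$ be the image of $\omega(h)$ in it.
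\end{Definition}

Thus $\omega(j_0,j_1)=0$ exactly when $\omega(h)=0$ for some $h$. Also
\[
\omega(j_0,j_1)+\omega(j_1,j_2)=\omega(j_0,j_2).
\]

A marking extends over the exterior of $j(N)\times I$ in $T_n$, uniquely up to homotopy. This marks the stabilized embedding and gives an $L$-structure on $T_n$, which we call \emph{standard}. Since $\pi_2(\Phi)$ injects into $\pi_2(L)$, it is characterized up to homotopy among extensions of $q_j$ by sending the $n$ new spheres to $0\in\pi_2(L)$. By Lemma \ref{lem:props}(3), $\omega(T_n)=0$.

\begin{Lemma}\label{lem:stab}
The condition $q_{j_0}\simeq q_{j_1}$, the group $\cO(q_{j_0})$ and the class $\omega(j_0,j_1)$ are unchanged by stabilization.
\end{Lemma}

\begin{proof}
A homotopy over $X$ extends to a homotopy between the standard structures on $T_n$, by their characterization. A homotopy over $X_n$ also extends over $T_n$, since the obstructions lie in $\pi_3(\Phi)=0$. In either case, let $h$ and $h_n$ be the restrictions to $X$ and $X_n$. Then $T_n\times I$ is a bordism relative to the boundary from $h\cup T_n$ to $T_n\cup h_n$. So $\omega(h)=\omega(h_n)$ by Lemma \ref{lem:props}. The case $j_0=j_1$ gives the claim about $\cO$.
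\end{proof}

\section{Straightening a concordance}\label{sec:conc}

In this section we prove the implication (b)$\Rightarrow$(a) of Theorem \ref{main}.

\begin{Lemma}\label{lem:norman}
Let $a$ and $b$ be dual admissible systems for $S\subset M$. Then $S/a$ and $S/b$ are stably isotopic.
\end{Lemma}

\begin{proof}
The curve $\partial b_i\subset\partial E_S$ lies in $E_S\setminus a$ and is null-homotopic in $E_S$. Since $a$ is admissible, it is null-homotopic in $E_S\setminus a$, and hence in $E_{S/a}$. This curve consists of an arc parallel to the core of the $i$-th 1-handle and a path in $\partial\nu(S/a)$. So Lemma \ref{lem:std} applies, and gives a system $b^*$ such that $(a,b^*)$ is clean. In the same way there is a system $a^*$ such that $(a^*,b)$ is clean.

Put the interiors of $a$ and $b$ in general position. They meet in finitely many points $p_1,\dots,p_r$, which lie on neither $a^*$ nor $b^*$. Choose small disjoint balls around these points. The disks meet the boundary of each ball in a Hopf link. Replace each ball by the complement in $S^2\times S^2$ of a ball around the intersection point of the two factors. There the Hopf link bounds two disjoint disks, namely the punctured factors. We obtain systems $a'$ and $b'$ in $M\#r(S^2\times S^2)$, with the same boundaries as $a$ and $b$. They are still compressing disks, because the two factors have trivial normal bundles.

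The pairs $(a',b^*)$, $(a',b')$ and $(a^*,b')$ are all clean. By Lemma \ref{lem:clean}, in $M\#r(S^2\times S^2)$ we have isotopies
\[
S/b^*\sim S/a'\sim S/b'\sim S/a^*.
\]
The surfaces $S/b^*$ and $S/a^*$ miss the balls, so they are stably isotopic surfaces of $M$. By Lemma \ref{lem:clean} again, they are isotopic in $M$ to $S/a$ and $S/b$.
\end{proof}

\begin{Lemma}\label{lem:diagram}
Let $D_0,D_1\subset M$ be disjoint unions of neat disks. Suppose that they are joined by a concordance $C$, relative to the boundary, whose exterior $W$ has the same fundamental group as both ends. Then there are a surface $S$ and dual admissible systems $a,b$ such that $S/a$ is isotopic to $D_0$ and $S/b$ is isotopic to $D_1$.
\end{Lemma}

\begin{proof}
\emph{Step 1: ordering the critical points.} Make the projection $C\to I$ a Morse function. In codimension two, an isotopy of $C$ orders the critical points by index and places those of equal index at the same level; see \cite{Perron,BP}. Up to isotopy of the levels, $C$ is then described as follows. Starting from $D_0$, some unknotted spheres are born, bounding disjoint 3-balls that miss $D_0$. Next 1-handles are attached, giving a surface $S$ with one component for each component of $C$. Then $S$ is compressed along a system of disks. Finally some unknotted spheres die, leaving $D_1$.

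A critical point of index $k$ contributes a $(k+1)$-handle to $W$; see \cite[Section 6.2]{GS}. Seen from the middle level, in either direction, all these handles have index $3$ or $4$. Hence $\pi_1(E_S)\cong\pi_1(W)$. By hypothesis, loops in $E_{D_0}$ that miss the balls and the 1-handles therefore represent all of $\pi_1(E_S)$.

\emph{Step 2: removing the births and deaths.} Let $R$ be one of the spheres that are born. Join it to the disk of $D_0$ in the same component of $C$, by an arc $\alpha$ whose interior misses $D_0$, the balls and the 1-handles. Then $\alpha$ is also an arc in $E_S$. By Step 1, we may change it by a loop so that it is homotopic in $E_S$ into $\partial\nu S$. By Lemma \ref{lem:std}, the cocore of the 1-handle attached to $S$ along $\alpha$ has a clean dual disk.

An isotopy of $C$ therefore creates, at the middle level, a cancelling pair of critical points of indices $1$ and $2$ whose 1-handle runs along $\alpha$. Move this handle below the other 1-handles. Since $\alpha$ misses the interior of the ball bounded by $R$, the handle cancels the birth of $R$. After reordering, there is one birth fewer and the same number of deaths. Repeat this, and then do the same upside down.

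Now $S$ carries systems $a$ and $b$ with $S/a\sim D_0$ and $S/b\sim D_1$. The composite
\[
\pi_1(E_{D_0})\cong\pi_1(E_S\setminus a)\longrightarrow\pi_1(E_S)\cong\pi_1(W)
\]
is induced by inclusion. So $a$ is admissible, and likewise $b$.

\emph{Step 3: making the systems dual.} Each component of $C$ is a copy of $D^2\times I$. After capping off its boundary, each component of $S$, with the curves $\partial a$ and $\partial b$, is thus a Heegaard diagram of $S^3$. By Waldhausen's theorem \cite{Wald}, isotopies and handle slides of the two curve systems make this diagram standard. These moves can be chosen to avoid the cap \cite[Proposition 7.1]{OS}. It remains to realize them by moves of disks. We do so for $a$; the case of $b$ is the same.

An isotopy of $\partial a$ extends to an ambient isotopy preserving $S$, which we apply to $a$ alone. For a slide of $\partial a_1$ over $\partial a_2$, let $P\subset S$ be a pair of pants neighborhood of the two curves and the sliding arc. Extend the directions in which $a_1$ and $a_2$ leave $S$ to a normal vector field on $P$. Thickening $P$ along this field and adding the two thickened disks gives an embedded compression body. The slide can be performed inside it. This yields a new system with the same compressed surface, up to isotopy. For the 4-dimensional 2-handles $\nu a_i$ attached to $\nu S$, the move is a handle slide. It leaves their union with $\nu S$ unchanged, and so preserves admissibility.

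At the end the curves meet in $\delta_{il}$ points, and a small perturbation makes the systems dual.
\end{proof}

\begin{Proposition}\label{prop:conc}
If there is a $\pi_1$-concordance from $j_0$ to $j_1$, then $j_0$ and $j_1$ are stably isotopic.
\end{Proposition}

\begin{proof}
Let $N^1$ be the union of the 0-handles and 1-handles of $N$. By Hudson's theorem \cite{Hudson}, a concordance of codimension at least three is ambient isotopic to the product concordance, keeping the bottom fixed. Apply this to the cores of these handles, and use uniqueness of tubular neighborhoods. After changing $j_1$ by an isotopy, we may assume that the concordance is $j_0\times\mathrm{id}$ on $N^1\times I$.

Let $M=X\setminus\operatorname{int}j_0(N^1)$. The cores of the 2-handles give disks $D_0,D_1\subset M$ and a concordance between them, with the same exterior as before. By Lemmas \ref{lem:diagram} and \ref{lem:norman}, $D_0$ and $D_1$ are stably isotopic relative to the boundary. The parametrizations of the disks can be matched because $\pi_0\operatorname{Diff}_\partial(D^2)=0$. Their normal framings can be matched because $\pi_2(SO(2))=0$.
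\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first show that certain spheres can be moved off $N\times I$. This is the reason for our choice of $L$.

\begin{Lemma}\label{lem:push}
Let $Z=W\cup(N\times I)$ be a 5-manifold with a structure as in Lemma \ref{lem:props}(3), and suppose that $W\to K$ is 2-connected. Let $\ell\subset\operatorname{int}Z$ be a link of 2-spheres, each null-homotopic in $L$. Then $\ell$ is isotopic to a link in $W$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:exc}, and since $K\cup N\to L$ is 3-connected,
\[
\pi_2(Z,W)\cong\pi_2(K\cup N,K)\cong\pi_2(L,K).
\]
So each component of $\ell$ vanishes in $\pi_2(Z,W)$ and is homotopic into $W$. By general position, $\ell$ is homotopic to an embedded link in $W$.

A generic homotopy of surfaces in a 5-manifold is an isotopy except at finitely many moments, when two sheets cross at one point. It is enough to show that such a crossing change preserves the property of being isotopic into $W$. The change takes place in an arbitrarily thin neighborhood of an arc joining the two sheets. Isotope the link before the change into $W$, and carry the arc along. The manifold $N\times I$ has a 3-dimensional spine. Since $1+3<5$, a small perturbation moves the arc off this spine. The link after the change then misses the spine too, so it can be pushed into $W$.
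\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Proposition \ref{prop:conc} gives (b)$\Rightarrow$(a).

\emph{(a)$\Rightarrow$(c).} Fix a marking of $j_0$, and suppose that $j_0$ and $j_1$ are isotopic in $X_n$. Write
\[
X\times I=T_n\cup(X_n\times I)\cup T_n',
\]
where $T_n'$ consists of the standard 3-handles that cancel the 2-handles of $T_n$. Take $j_0\times I$ in $T_n$, the track of the isotopy in $X_n\times I$, and $j_1\times I$ in $T'_n$. Together they form a concordance. Its exterior $W$ is built from $E_0$ by attaching trivial 2-handles, then a product ending in $E_1\#n(S^2\times S^2)$, and then 3-handles.

The marking of $j_0$ extends over the 2-handles and the product. It extends over the 3-handles because the fiber of $K\to BSO$ has $\pi_2=0$. The map $E_1\#n(S^2\times S^2)\to K$ is 2-connected, and the spheres of the new summands are null-homotopic in $K$. So the restriction to $E_1$ is a marking of $j_1$. The resulting $L$-structure on $X\times I=W\cup(N\times I)$ is a homotopy $h$ from $q_{j_0}$ to $q_{j_1}$. By Lemma \ref{lem:props}(3), $\omega(h)=0$.

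\emph{(c)$\Rightarrow$(b).} Choose $h$ with $\omega(h)=0$. This means that there is a $K$-bordism $W$ from $E_0$ to $E_1$, relative to $\partial N$, such that
\[
(X\times I)\cup-(N\times I)\cup-W
\]
bounds an $L$-manifold $V$. Put $Z=W\cup(N\times I)$. Then $V$ is an $L$-bordism from $Z$ to $X\times I$, relative to their common boundary $X\sqcup X$.

By surgery on points and circles in the interior, make $W$ connected with $\pi_1(W)\cong\pi_1(K)$, and add the trace to $V$. The map $W\to K$ is now 2-connected, since $E_0\to K$ is. By Lemma \ref{lem:exc}, $Z\to L$ is 2-connected.

In the same way, make $V$ connected with $\pi_1(V)\cong\pi_1(L)$. Then $\pi_2(V,Z)$ is a finitely generated $\Z[\pi]$-module and a quotient of $\pi_2(V)$. Since $\pi_2(Z)\to\pi_2(L)$ is onto, it has generators represented by spheres that are null-homotopic in $L$. Embed these disjointly in the interior of the 6-manifold $V$, and surger them. Now $(V,Z)$ is 2-connected. By Lemma \ref{lem:wall}(2), $V$ is built from $Z$ by attaching 3-handles and 4-handles.

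We next replace the 4-handles by more 3-handles. Let $Z'$ be the level between the two kinds of handles. Seen from $X\times I$, the 4-handles are 2-handles attached along null-homotopic circles. These circles bound disjoint embedded disks. Each core, together with its disk, gives a 2-sphere in $Z'$ that meets the belt 3-sphere of that handle once and misses the other belt spheres. Since $\pi_2(X\times I)\to\pi_2(L)$ is onto, we can tube it to a sphere in $X\times I$ so that the result $s_i$ is null-homotopic in $L$.

By general position the $s_i$ are disjointly embedded. Their normal bundles have rank $3$ and $w_2=0$, so they are trivial. The 3-handles attached along the $s_i$ cancel the 2-handles geometrically. Hence surgery on the $s_i$ turns $Z'$ into $X\times I$, relative to the boundary.

Push the $s_i$ off the belt 2-spheres of the 3-handles of $V$, and down into $Z$. Together with the attaching spheres of those handles, they form a link $\ell\subset Z$. Every component of $\ell$ is null-homotopic in $L$, and surgery on $\ell$ turns $Z$ into $X\times I$, relative to the boundary.

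By Lemma \ref{lem:push}, we may assume that $\ell\subset W$. The surgery then gives
\[
X\times I\cong W'\cup(N\times I),
\]
where $W'$ is obtained from $W$ by surgery on 2-spheres. This is a concordance from $j_0$ to $j_1$. In dimension five, surgery on 2-spheres does not change the fundamental group. So it is a $\pi_1$-concordance.

\medskip
(2) We adapt the proof of \cite[Theorem 2]{Kreck}, keeping track of the bordism. Represent a lift of $x$ to $\Omega_5(L,K)$ by an $L$-manifold $Y$ whose boundary has a $K$-structure. Then $(X\times I)\sqcup Y$ is an $L$-bordism from $X$ to $X\sqcup\partial Y$, and its class $\omega$ is $[Y]$.

By surgery on points and circles, turn $E_0\sqcup\partial Y$ into a connected $K$-manifold $E'$ for which $E'\to K$ is 2-connected. Adding the trace gives an $L$-bordism $U$ from $X$ to $X'=E'\cup N$. By Lemma \ref{lem:props}, $\omega(U)=[Y]$. After interior surgeries, $U$ is connected with $\pi_1(U)\cong\pi_1(L)$. By Lemma \ref{lem:wall}(1), it has only 2-handles and 3-handles.

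The attaching circle of each 2-handle is null-homotopic in $X$. Since $\pi_2(X)\to\pi_2(L)$ is onto, we can choose the null-homotopy so that its union with the core is null-homotopic in $L$. Realize it by an isotopy to a small circle in $E_0$. The sphere formed by the core and the small disk is null-homotopic in $L$, so the handle is untwisted. Thus the lower half of $U$ is $T_n$ with its standard structure, for some $n$. The same argument identifies the upper half with the reverse of the standard cobordism from $X'$ to some $X'_m$.

The middle level gives a diffeomorphism $X'_m\cong X_n$, and hence a marked embedding $j_1:N\to X_n$. It also gives a homotopy $h$ from the stabilization of $q_{j_0}$ to $q_{j_1}$. The two standard cobordisms have $\omega=0$. So $\omega(h)=\omega(U)=[Y]$.

\medskip
(3) Put $Y_\Gamma=B\Gamma\cup N$, whose second Postnikov stage is $B$. Apply Lemma \ref{lem:exc} to $E\to K\to B\Gamma$. It gives $\pi_1(X)\cong\pi_1(Y_\Gamma)$ and
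\[
\pi_2(X,E)\cong\pi_2(K\cup N,K)\cong\pi_2(Y_\Gamma,B\Gamma).
\]
The kernel of the boundary map to $\Gamma$ is therefore
\[
\operatorname{coker}(\pi_2E\to\pi_2X)\cong\operatorname{coker}(\pi_2K\to\pi_2L)\cong\pi_2(B).
\]

If $\widetilde E$ is not spin, then $K=B\Gamma\times BSO$ and $\pi_2(K)\cong\pi_2(BSO)$. It follows that $K\cup N\to B\times BSO$ is an isomorphism on $\pi_1$ and $\pi_2$. So $L=B\times BSO$, and $\Omega_5(L,K)=\Omega_5^{SO}(B,B\Gamma)$. The pair $(B,B\Gamma)$ is 1-connected, and $\Omega_i^{SO}=0$ for $i=1,2,3$. The Atiyah--Hirzebruch spectral sequence gives
\[
\Omega_5^{SO}(B,B\Gamma)\cong H_5(B,B\Gamma;\Z).
\]

If $\widetilde E$ is spin, then $\pi_2(K)=0$ and $\pi_2(L)\cong\pi_2(B)$. So $L\to B$ has fiber $B\Spin$, and $K$ is its pullback to $B\Gamma$. The James spectral sequence \cite{Teichner} converges to $\Omega_*(L,K)$ and has
\[
E^2_{p,r}=H_p(B,B\Gamma;\Omega_r^{\Spin}).
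\]
These terms vanish for $p\leq1$. For $r=0,1,2,3$, the group $\Omega^{\Spin}_r$ is $\Z,\Z/2,\Z/2,0$. This proves the claim.
\end{proof}

\section{Proof of the corollaries}\label{sec:cor}

When $\widetilde E$ is not spin, the proof of Theorem \ref{main}(3) simplifies the invariants. A marking is then a map $E\to B\Gamma$ that extends the peripheral map and is an isomorphism on $\pi_1$. The structure $q_j$ is a map $X\to B$. The class $\omega(h)$ is the image of the fundamental class of $\widehat{X\times I}$ in $H_5(B,B\Gamma)$.

\begin{proof}[Proof of Corollary \ref{cor:htpy}]
Choose a marking $E_1\to B\Gamma$, and mark $j_0$ by its composite with $f$. Then $q_{j_0}=q_{j_1}\circ f$. Let $f_t$ be a homotopy from $f$ to the identity, and let $h=q_{j_1}\circ f_t$. Since $f\circ j_0=j_1$, the map $\widehat{X\times I}\to B$ factors, as a map of pairs, through $(X,E_1)$. But $H_5(X,E_1)=0$. So $\omega(h)=0$, and Theorem \ref{main} applies.
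\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
The isomorphism of peripheral systems gives embeddings $j_0,j_1$ of one disk bundle $N$, marked by the same type. Since $H_4(\Gamma)=0$, the group $H_5(B,B\Gamma)$ is a quotient of $H_5(B)$. So it suffices to show that $H_5(B)=0$ and $q_{j_0}\simeq q_{j_1}$.

In case (1), $B=K(A,2)$ with $A=H_2(B\Gamma\cup N)$. Since $H_2(\Gamma)=0$, the group $A$ injects into $H_2(N,\partial N)\cong\Z$. So $B$ is a point or $\mathbb{CP}^\infty$, and $H_5(B)=0$. The homotopy class of $q_{j_i}$ is determined by the induced map $H_2(X)\to A\subset\Z$, which is intersection with $F_i$. The two maps agree because the surfaces are homologous.

In case (2), $\pi_2(B)=0$, so $B\simeq B\pi$ and $H_5(B)=0$. The maps $q_{j_i}$ agree on $\pi_1$ up to conjugation, because the isomorphism $\Gamma_0\cong\Gamma_1$ lies over $\pi$. Hence they are homotopic.
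\end{proof}

For the last corollary we need one calculation.

\begin{Lemma}\label{lem:negl}
Let $F$ be a connected oriented surface for which $\Gamma\to\pi$ is an isomorphism. Let $\Lambda\subset\pi$ be the image of $\pi_1(F)$, and suppose that $H_3(\Lambda)=H_4(\Lambda)=0$. Then
\[
H_5(B,B\Gamma)\cong\bigoplus_{\{x,y\}}H_1\big(\operatorname{Stab}_\pi\{x,y\}\big).
\]
The sum runs over the $\pi$-orbits of unordered pairs of elements of $\pi/\Lambda$, with $x=y$ allowed.
\end{Lemma}

\begin{proof}
By the Hurewicz and Thom isomorphisms,
\[
A:=\pi_2(B)\cong H_2(\widetilde X,\widetilde E)\cong\Z[\pi/\Lambda].
\]
The map $B\to B\pi$ has fiber $K(A,2)$ and the section $B\Gamma$. The fiber is a weak product of copies of $\mathbb{CP}^\infty$. Its odd homology vanishes, its $H_2$ is $A$, and its $H_4$ is the permutation module on unordered pairs.

By Shapiro's lemma, $H_p(\pi;A)=H_p(\Lambda)=0$ for $p=3,4$. The Serre spectral sequence relative to the section therefore gives $H_5(B,B\Gamma)\cong H_1(\pi;H_4(K(A,2)))$. Apply Shapiro's lemma again.
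\end{proof}

For a sphere, this group is the $\Z/2$-vector space on the elements of order two in $\pi$. That is the group in which the Freedman--Quinn invariant is defined \cite{FQ,ST}.

\begin{proof}[Proof of Corollary \ref{cor:tori}]
Let $X=T^4\#(S^2\times S^2)$, and let $j:N=T^2\times D^2\to X$ be a tubular neighborhood of $\Sigma_0$. This torus has a dual sphere, so $\Gamma=\pi=\Z^4$ and $\Lambda=\Z^2$. Since $X$ is spin, $K=B\pi\times B\Spin$ and $L=B\times B\Spin$. We choose the peripheral map $\partial N\to B\pi$ to factor through $T^2$.

In Lemma \ref{lem:negl} there are infinitely many orbits, each with stabilizer $\Lambda$. So $H_5(B,B\pi;\Q)$ is infinite-dimensional. The fundamental class maps $\Omega_5(L,K)\otimes\Q$ onto this space. By Theorem \ref{main}(2), every element of $\Omega_5(L,K)$ represents $\omega(j,j')$ for some marked $j':N\to X_n$ with $q_{j'}\simeq q_j$. We check that the core tori of these embeddings have the required properties.

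\emph{They are homotopic to $\Sigma_0$.} The map $q_{j'}$ determines the homomorphism on $\pi_1$ induced by the core. Up to deck transformations, it also determines the Thom class of the core in $H^2(X_n;A)$. The Poincar\'e dual of this class is the class of the lifted core in the cover of $X_n$ corresponding to $\Lambda$. Since $H_3(\Lambda)=0$, the group $H^2(T^2;\pi_2X_n)\cong H_0(\Lambda;\pi_2X_n)$ injects into $H_2$ of this cover. So the cores of $j$ and $j'$ are homotopic.

\emph{Their exteriors are stably diffeomorphic.} The map $K\to L$ has a retraction over $BSO$, so the boundary map $\Omega_5(L,K)\to\Omega_4(K)$ is zero. Hence the exteriors of $j$ and $j'$ are $K$-bordant relative to the boundary. By \cite[Theorem 2]{Kreck}, they are stably diffeomorphic relative to the boundary.

\emph{They form infinitely many classes.} We have
\[
H^1(X;A)\cong H^1(\pi;A)\cong H_3(\pi;A)=0.
\]
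So the fundamental group of $\operatorname{Map}(X,B)$ at $q_j$ embeds in $\pi$, and self-homotopies span a finite-dimensional subspace of $H_5(B,B\pi;\Q)$. Let $\bar\omega$ be the image of $\omega$ in the quotient by this subspace. It is additive and depends only on the underlying maps to $B$.

It is also independent of the markings, among those with $q_{j'}\simeq q_j$. Indeed, two such markings give maps $E\to B\pi$ that agree on $\pi_1$ and on $\partial N$. As $\partial N$ is connected and $B\pi$ is a torus, these maps are homotopic relative to $\partial N$.

Suppose now that the cores of $j'$ and $j''$ are stably isotopic as submanifolds. The isotopy induces the identity on $\pi_1(T^2)$, because both cores induce the same injection into $\pi$. So $j'$ is stably isotopic to $j''\circ g$ for some change of framing $g\in H^1(T^2;\Z)$. By Theorem \ref{main}(1), $\bar\omega(j',j''\circ g)=0$.

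The maps to $B$ defined by $j''$ and $j''\circ g$ may be taken to agree on the exterior. On $N$ they are homotopic relative to $\partial N$, because $g$ preserves the Thom class. The homotopy is unique because $H^1(N,\partial N;A)=0$. So $\bar\omega(j'',j''\circ g)$ is represented by the mapping torus of $g$ on $(N,\partial N)$. It is independent of $j''$ and additive in $g$.

Therefore $\bar\omega(j,j')-\bar\omega(j,j'')$ lies in a fixed subspace of dimension at most two. Since the realized values of $\bar\omega$ span an infinite-dimensional space, there are infinitely many stable isotopy classes.
\end{proof}

\end{document}
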